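\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A Faber--Krahn inequality for closed submanifolds]{A sharp Faber--Krahn inequality for closed submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exner, Harrell and Loss showed that the circle minimizes the lowest eigenvalue of $-\partial_{ss}+\alpha\kappa^2$ among plane loops of given length when $0<\alpha\leq 1/4$. We prove the corresponding statement for $-\Delta+\alpha|\vec H|^2$ on closed submanifolds of Euclidean space of any dimension, codimension and topology. In dimension at least two the round sphere is the only minimizer, and we also obtain the sharp bound for the second eigenvalue. The constant $1/4$ is the largest one which works in all dimensions. One step of the proof resembles the way in which Shi and Vorotnikov correct the mean curvature vector by a Lagrange multiplier.
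\end{abstract}
\maketitle

\section{Introduction}

The Laplacian penalized by mean curvature is the Schr\"odinger operator
\begin{equation}\label{eq:op}
L_\alpha=-\Delta+\alpha|\vec H|^2
\end{equation}
associated with an immersion $\eta:\M\to\R^d$ of a closed $k$-dimensional manifold, $1\leq k<d$. Here $\vec H=\Delta\eta$ is the mean curvature vector and $\alpha$ is a coupling constant. The operator $L_1$ determines the tension in inextensible loops and incompressible membranes \cite{BMM16,SV19}. The operator $L_{1/4}$ appears in the universal eigenvalue inequalities for submanifolds \cite{Ha07,EHI09}. For negative couplings we refer to \cite{HL98}.

Let $\alpha>0$, and denote the eigenvalues of $L_\alpha$ by $\lambda_1(\alpha)<\lambda_2(\alpha)\leq\dots$. Let $\omega_k$ be the volume of the unit $k$-sphere, and define the volume radius $r$ of the immersion by
\[
\vol(\M)=\omega_kr^k .
\]
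On a round sphere $\lambda_1(\alpha)=\alpha k^2/r^2$. The isoperimetric problem for \eqref{eq:op} asks whether
\begin{equation}\label{eq:main}
\lambda_1(\alpha)\geq \frac{\alpha k^2}{r^2}
\end{equation}
holds for all closed submanifolds.

For curves the answer is now complete. Exner, Harrell and Loss \cite{EHL99} proved \eqref{eq:main} for plane loops and $\alpha\leq 1/4$, and showed that it fails for $\alpha>1$. The remaining range is covered by the ovals conjecture of Benguria and Loss \cite{BL04}, which was recently proved by Suragan \cite{Su26}.

Less is known for $k\geq 2$. For surfaces of genus zero in $\R^3$ and $\alpha\leq 1/4$, inequality \eqref{eq:main} follows by comparing a lower and an upper bound for the first Dirac eigenvalue \cite{Ba92,AF99}. This argument depends on both the dimension and the topology. For general submanifolds, Brendle's logarithmic Sobolev inequality \cite{Br22} implies $4\lambda_1(1/4)\geq 2\pi ek\,\vol(\M)^{-2/k}$. For surfaces this gives $\lambda_1(1/4)\vol(\M)\geq e\pi$, whereas \eqref{eq:main} requires $4\pi$.

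Two difficulties stand in the way. Firstly, the ground state is small where the curvature is large, and it may even live on a flat piece of $\M$. Hence sharp bounds for the size of $\vec H$, such as Almgren's estimate $\max|\vec H|\geq k/r$ \cite{Al86} or the Minkowski inequality for nonconvex surfaces \cite{LL26}, do not yield \eqref{eq:main}. Secondly, the functional inequalities of \cite{Br21,Br22}, which do control localized functions, are calibrated on flat space and lose a constant factor on spheres.

In this paper we prove \eqref{eq:main} for $0<\alpha\leq 1/4$ and all $k$ and $d$. Our first step resembles a construction of Shi and Vorotnikov \cite{SV19}. They replace $\vec H$ by a field $\sigma\vec H+\nabla\sigma$ and choose the multiplier $\sigma$ by least squares. The resulting field compresses the submanifold at the same rate everywhere, however unevenly the curvature is distributed. We solve a similar least-squares problem, but we regard $\sigma$ as a mass density and $\sigma\vec H+\nabla\sigma$ as a momentum, measured in Otto's metric \cite{Ot01}. The minimal value is then $4\lambda_1(1/4)$, and the optimal velocity compresses $\M$ at a rate which depends only on its speed.

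We convert this pointwise information into a volume bound by the Alexandrov--Bakelman--Pucci method. We use the method in the form developed by Brendle for submanifolds \cite{Br21,Br22}, following Cabr\'e \cite{Ca08}. Weighted gradient images \cite[Section 9.1]{GT} and applications of the method to principal eigenvalues \cite{BNV94} are classical as well. What makes the estimate sharp is a weight for which every point of $\M$ contributes exactly the same amount, whatever its mean curvature and whatever the codimension (Lemma \ref{lem:identity}).

Section \ref{sec:field} introduces the compressing field. In Section \ref{sec:eigen} we prove \eqref{eq:main}, characterize equality for $k\geq2$, and find the sharp bound for $\lambda_2$. We also show that for $k\geq 2$ inequality \eqref{eq:main} fails when $\alpha$ exceeds an explicit number $G_k<1$, and that $G_k\to1/4$ as $k\to\infty$. Thus \eqref{eq:main} holds in all dimensions if and only if $\alpha\leq 1/4$. For a fixed $k\geq 2$ we do not decide what happens when $1/4<\alpha\leq G_k$. The appendices treat curved ambient spaces and give an application to the flow of \cite{SV19}.

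Throughout, $\M$ is smooth, closed and connected, the immersion is smooth, and $m:=d-k$. Integrals and derivatives on $\M$ refer to the induced metric.

\section{The compressing field}\label{sec:field}

\subsection{Choice of the multiplier}
We identify tangent vectors of $\M$ with their images in $\R^d$, and write $\II$ for the second fundamental form, so that $\vec H=\tr\II$. The tangential divergence $\di Z$ of a field $Z:\M\to\R^d$ is the rate at which $Z$ stretches the volume element. Since $\di\vec H=-|\vec H|^2$, every smooth function $\sigma$ satisfies
\begin{equation}\label{eq:tension}
\di(\sigma\vec H+\nabla\sigma)=\Delta\sigma-|\vec H|^2\sigma .
\end{equation}
The multiplier of \cite{SV19} minimizes $\int_\M|\sigma\vec H+\nabla\sigma|^2$ among functions of mean one. Its Euler--Lagrange equation says that \eqref{eq:tension} is constant.

We minimize instead the kinetic energy
\[
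I(\sigma):=\int_\M\frac{|\sigma\vec H+\nabla\sigma|^2}{\sigma},\qquad \sigma>0,\quad\int_\M\sigma=1 .
\]
The vectors $\vec H$ and $\nabla\sigma$ are orthogonal, so
\[
I(f^2)=\int_\M 4|\nabla f|^2+|\vec H|^2f^2 .
\]
Hence the minimum equals $4\lambda_1(1/4)$, and it is attained at the square of the positive normalized ground state of $L_{1/4}$. The minimum is positive because $\vec H=\Delta\eta$ cannot vanish identically on a closed manifold.

The following setting covers both the ground state and the nodal domains of higher eigenfunctions.

\begin{defi}\label{def:state}
A \emph{positive state} of energy $\mu>0$ consists of a nonempty open set $U\subset\M$ and a function $f\in C^\infty(U)\cap C(\overline U)$ such that
\begin{equation}\label{eq:state}
-4\Delta f+|\vec H|^2f=\mu f\ \text{ and }\ f>0\ \text{ in }U,\qquad f=0\ \text{ on }\partial U .
\end{equation}
The case $U=\M$ is allowed. We set
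\[
\sigma:=f^2,\qquad w:=\ln\sigma,\qquad X:=\frac{\sigma\vec H+\nabla\sigma}{\sigma}=\vec H+\nabla w,
\]
and call $X$ the \emph{compressing field}.
\end{defi}

\begin{prop}\label{prop:div}
The compressing field of a positive state satisfies
\begin{equation}\label{eq:div}
\di X=-\tfrac12\left(\mu+|X|^2\right)\quad\text{in }U .
\end{equation}
\end{prop}

\begin{proof}
From $f=e^{w/2}$ we get $4\Delta f=(2\Delta w+|\nabla w|^2)f$. Thus \eqref{eq:state} reads
\[
2\Delta w=|\vec H|^2-|\nabla w|^2-\mu .
\]
It remains to use $\di X=\Delta w-|\vec H|^2$ and $|X|^2=|\vec H|^2+|\nabla w|^2$.
\end{proof}

\begin{rmk}[Relation with Otto's metric]
Let $U=\M$, and let the submanifold move with velocity $Z$, carrying the mass $\sigma\,d\vol$ with it. The entropy $\int_\M\sigma\ln\sigma$ then changes at the rate
\[
-\int_\M\sigma\di Z=\int_\M\sigma\,X\cdot Z .
\]
So $X$ is the gradient of the entropy for the metric $\int_\M\sigma|Z|^2$. For a uniform probability density the entropy is $-\ln\vol(\M)$, the functional which drives the flow of \cite{SV19}. This interpretation is not used in the proofs.
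\end{rmk}

\subsection{The velocity map}
Fix a positive state. We keep the tangential part of $X$ and let its normal part vary. On the normal bundle $NU=\{(x,y):x\in U,\ y\in N_x\M\}$ we define
\begin{equation}\label{eq:PhiB}
\Phi(x,y):=\nabla w(x)+y\in\R^d,\qquad B(x,y):=y\cdot\II(x)-\nabla^2w(x).
\end{equation}
Thus $B(x,y)$ is a symmetric bilinear form on $T_x\M$. We have $\tr B=-\di X+(y-\vec H)\cdot\vec H$, so Proposition \ref{prop:div} gives
\begin{equation}\label{eq:trace}
\tr B=\tfrac12\left(q^2-|\vec H|^2+2y\cdot\vec H\right),\qquad q:=\sqrt{\mu+|\nabla w|^2}.
\end{equation}
Note also that
\begin{equation}\label{eq:norm}
\mu+|\Phi|^2=q^2+|y|^2 .
\end{equation}

The next lemma is the covering argument of \cite{Br21,Br22}.

\begin{lem}\label{lem:cover}
For every continuous $\beta:\R^d\to[0,\infty)$,
\begin{equation}\label{eq:cover}
\int_{\R^d}\beta(\xi)\,d\xi\leq\int_U\int_{\{y\in N_x\M:\ B(x,y)\geq0\}}\beta(\Phi)\det B\ dy\,d\vol(x).
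\end{equation}
\end{lem}

\begin{proof}
1. Let $\xi\in\R^d$. The immersion is bounded, and $w\to-\infty$ at $\partial U$. Hence $w-\xi\cdot\eta$ attains its maximum over $U$ at some $x\in U$. At this point the tangential part of $\xi$ equals $\nabla w$, so $\xi=\Phi(x,y)$, where $y$ is the normal part of $\xi$. The Hessian of $w-\xi\cdot\eta$ at $x$ is $\nabla^2w-y\cdot\II$, whence $B(x,y)\geq0$. Therefore $\Phi$ maps the set $\{B\geq0\}$ onto $\R^d$.

2. Fix $x\in U$. Take an orthonormal basis $e_1,\dots,e_k$ of $T_x\M$ and a local orthonormal normal frame $\nu_1,\dots,\nu_m$, and write $y=\sum_a y_a\nu_a$. At $x$ we have
\[
\partial_{e_i}\Phi\cdot e_j=-B(e_i,e_j),\qquad \partial_{y_a}\Phi=\nu_a .
\]
The differential of $\Phi$ is thus block triangular, and its Jacobian is $|\det B|$. The area formula and step 1 give \eqref{eq:cover}.
\end{proof}

\section{Eigenvalue bounds}\label{sec:eigen}

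\subsection{An integral identity}
We will estimate $\det B$ by $(\tr B/k)^k$. Neither $q$ nor $\vec H$ in \eqref{eq:trace} is under control, so we need a weight which eliminates both. We write $a_+:=\max(a,0)$ and
\[
c_{k,m}:=\int_{\R^m}(1+|y|^2)^{-k-m/2}\,dy .
\]

\begin{lem}\label{lem:identity}
For every $q>0$ and every $h\in\R^m$,
\begin{equation}\label{eq:identity}
\int_{\R^m}\frac{\left(q^2-|h|^2+2y\cdot h\right)_+^k}{\left(q^2+|y|^2\right)^{k+m/2}}\,dy=c_{k,m}.
\end{equation}
\end{lem}

\begin{proof}
1. The integral does not change when $q$ and $h$ are multiplied by the same positive number, so we may take $q=1$. The claim is true for $h=0$. By rotation we may assume that $h=(a,0,\dots,0)$ with $a\geq0$. Write $y=(s,y')$. If $m\geq2$, then
\[
\int_{\R^{m-1}}(1+s^2+|y'|^2)^{-k-m/2}\,dy'=C(1+s^2)^{-k-1/2}
\]
with $C=C(k,m)$. It therefore suffices to show that
\[
J(a):=\int_\R\left(\frac{1-a^2+2as}{1+s^2}\right)_+^k\frac{ds}{\sqrt{1+s^2}}
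\]
does not depend on $a$.

2. Let $a=\tan\gamma$ with $0\leq\gamma<\frac\pi2$. Substitute $s=\tan(\gamma+t)$, where $-\frac\pi2-\gamma<t<\frac\pi2-\gamma$. Then
\[
\frac{1-a^2+2as}{1+s^2}=1-\frac{(s-a)^2}{1+s^2}=1-\frac{\sin^2t}{\cos^2\gamma},
\qquad
\frac{ds}{\sqrt{1+s^2}}=\frac{dt}{\cos(\gamma+t)} .
\]
In this range of $t$, the first expression is positive exactly when $|t|<\frac\pi2-\gamma$. That interval is symmetric, so we may replace $1/\cos(\gamma+t)$ by its even part
\[
\frac12\left(\frac1{\cos(\gamma+t)}+\frac1{\cos(\gamma-t)}\right)=\frac{\cos\gamma\cos t}{\cos^2\gamma-\sin^2t}.
\]
The substitution $z=\sin t/\cos\gamma$ now yields
\[
J(a)=\int_{-1}^1(1-z^2)^{k-1}\,dz,
\]
which is independent of $a$.
\end{proof}

\subsection{The lowest eigenvalue}
Our main result is the following.

\begin{thm}\label{thm:first}
Let $1\leq k<d$ and $0<\alpha\leq1/4$. Every immersion $\eta:\M\to\R^d$ of a closed connected $k$-manifold satisfies
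\[
\lambda_1(\alpha)\geq\alpha k^2\left(\frac{\omega_k}{\vol(\M)}\right)^{2/k}.
\]
For $k\geq2$, equality holds if and only if $\eta$ is a diffeomorphism onto a round $k$-sphere.
\end{thm}

It follows from a volume estimate for positive states.

\begin{prop}\label{prop:volume}
Every positive state $(U,f)$ of energy $\mu$ satisfies
\begin{equation}\label{eq:volume}
\vol(U)\geq\omega_k\,k^k\mu^{-k/2}.
\end{equation}
If equality holds, then the trace-free part of $\II$ vanishes in $U$.
\end{prop}

\begin{proof}
1. We apply Lemma \ref{lem:cover} with
\[
\beta(\xi)=(\mu+|\xi|^2)^{-k-m/2}.
\]
To compute the left-hand side of \eqref{eq:cover}, write $\xi=(p,y)\in\R^k\times\R^m$ and integrate in $y$ first. This gives
\begin{equation}\label{eq:mass}
\int_{\R^d}\beta\,d\xi=c_{k,m}\int_{\R^k}\frac{dp}{(\mu+|p|^2)^k}=c_{k,m}\,2^{-k}\mu^{-k/2}\omega_k ,
\end{equation}
because $2^k(1+|p|^2)^{-k}dp$ is the volume element of the unit sphere in stereographic coordinates.

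2. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\mathbf 1_{\{B\geq0\}}\det B\leq\left(\frac{\tr B}{k}\right)_+^k\quad\text{on }NU .
\end{equation}
By \eqref{eq:trace}, \eqref{eq:norm} and Lemma \ref{lem:identity} with $h=\vec H(x)$,
\begin{equation}\label{eq:fibre}
\int_{N_x\M}\beta(\Phi)\left(\frac{\tr B}{k}\right)_+^kdy=(2k)^{-k}c_{k,m}\qquad\text{for every }x\in U .
\end{equation}
So the right-hand side of \eqref{eq:cover} is at most $(2k)^{-k}c_{k,m}\vol(U)$. Together with \eqref{eq:mass} this proves \eqref{eq:volume}.

3. Suppose that equality holds in \eqref{eq:volume}. Since $\beta>0$ and all the integrals are finite, \eqref{eq:amgm} is an equality almost everywhere. Hence $B$ is a multiple of the metric almost everywhere in the open set $O:=\{\tr B>0\}$, and by continuity everywhere in $O$.

Fix $x\in U$. By \eqref{eq:trace}, the fibre of $O$ over $x$ is an open half-space of $N_x\M$ if $\vec H(x)\neq0$, and is all of $N_x\M$ otherwise. The trace-free part of $B(x,y)$ is an affine function of $y$ which vanishes on this open set. Its linear part, which is the trace-free part of $y\cdot\II(x)$, is therefore zero.
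\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For $0<\alpha\leq1/4$ we have $L_\alpha\geq4\alpha L_{1/4}$ in the sense of quadratic forms. By the min-max principle,
\begin{equation}\label{eq:compare}
\lambda_j(\alpha)\geq4\alpha\,\lambda_j(1/4),\qquad j=1,2,\dots
\end{equation}
The ground state of $L_{1/4}$ is a positive state with $U=\M$ and $\mu=4\lambda_1(1/4)$. Proposition \ref{prop:volume} gives $\mu\geq k^2/r^2$, and \eqref{eq:compare} yields the inequality.

If equality holds, then it also holds in \eqref{eq:volume}, so $\eta$ is totally umbilical. For $k\geq2$, a connected totally umbilical submanifold lies in a $k$-plane or in a round $k$-sphere. Since $\M$ is closed, $\eta$ is a covering of a round sphere. The sphere is simply connected, so $\eta$ is a diffeomorphism. Conversely, on a round sphere $|\vec H|=k/r$, and equality holds.
\end{proof}

\begin{rmk}
Since $\lambda_1(\alpha)\leq\alpha\max|\vec H|^2$, Theorem \ref{thm:first} is a spectral strengthening of Almgren's estimate for smooth submanifolds. For $k=2$ and $\alpha=1/4$ it reads $\lambda_1\vol(\M)\geq4\pi$, now for surfaces of any topology and codimension.
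\end{rmk}

\subsection{The second eigenvalue}
The classical nodal domain argument of Krahn and Szeg\H o also gives a sharp bound in our setting.

\begin{thm}\label{thm:second}
Let $2\leq k<d$ and $0<\alpha\leq1/4$. Every immersion $\eta:\M\to\R^d$ of a closed connected $k$-manifold satisfies
\[
\lambda_2(\alpha)>\alpha k^2\left(\frac{2\omega_k}{\vol(\M)}\right)^{2/k},
\]
and the constant cannot be improved.
\end{thm}

\begin{proof}
1. By \eqref{eq:compare} it suffices to prove the inequality for $\alpha=1/4$. Let $f$ be a second eigenfunction and $\mu:=4\lambda_2(1/4)$. Since $f$ is orthogonal to the ground state, both sets $U_\pm:=\{\pm f>0\}$ are nonempty, and $(U_\pm,\pm f)$ are positive states of energy $\mu$. Proposition \ref{prop:volume} gives
\[
\vol(\M)\geq\vol(U_+)+\vol(U_-)\geq2\omega_kk^k\mu^{-k/2},
\]
that is, $\mu r^2\geq2^{2/k}k^2$.

If equality held, then $U_+\cup U_-$ would have full measure, and $\eta$ would be umbilical on this dense set. It would then be a round sphere. On a round sphere, however, $\mu r^2=k^2+4k$, while $2^{2/k}k^2\leq k^2+2k$ for $k\geq2$. So the inequality is strict.

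2. Take two disjoint unit spheres in $\R^{k+1}\subset\R^d$. Remove from each a geodesic ball of radius $\epsilon$, and join them smoothly by a thin tube whose volume tends to zero with $\epsilon$. The volume of the resulting hypersurface tends to $2\omega_k$.

Points have zero capacity in dimension $k\geq2$. Hence on each sphere there are smooth functions which vanish near the removed ball and converge to $1$ in $H^1$ as $\epsilon\to0$. Extended by zero, they give two test functions with disjoint supports, on which $|\vec H|=k$. The min-max principle yields $\limsup_{\epsilon\to0}\lambda_2(\alpha)\leq\alpha k^2$.
\end{proof}

\subsection{Large coupling constants}
We finally show that $1/4$ cannot be replaced by a larger number independent of $k$. For fixed $d>k$, let
\[
\Lambda_k(\alpha):=\inf\frac{r^2\lambda_1(\alpha)}{k^2},
\]
where the infimum is over all closed connected immersed $k$-manifolds in $\R^d$. The sphere is a minimizer exactly when $\Lambda_k(\alpha)=\alpha$. Let $b_k$ be the volume of the unit ball in $\R^k$, and let $\ell_k$ be its lowest Dirichlet eigenvalue. Set
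\[
G_k:=\frac{\ell_k}{k^2}\left(\frac{2b_k}{\omega_k}\right)^{2/k}.
\]
For instance, $G_1=1$, $G_2\approx0.72$ and $G_3\approx0.62$.

\begin{thm}\label{thm:large}
For all $k\geq2$ and $\alpha>0$,
\begin{equation}\label{eq:large}
\min\left(\alpha,\tfrac14\right)\leq\Lambda_k(\alpha)\leq\min(\alpha,G_k).
\end{equation}
Moreover, $G_k<1$, and $G_k\leq\frac14+Ck^{-2/3}$ with a universal constant $C$. In particular, \eqref{eq:main} fails for $\alpha=1$ in every dimension $k\geq2$, and it fails for each $\alpha>1/4$ in all sufficiently high dimensions.
\end{thm}\begin{proof}
1. The lower bound follows from Theorem \ref{thm:first}, since $\lambda_1(\alpha)$ is nondecreasing in $\alpha$. The sphere gives $\Lambda_k(\alpha)\leq\alpha$.

Let $D$ be a flat unit $k$-ball in $\R^{k+1}$. Choose a smooth convex body which has $D$ in its boundary and lies in the $\epsilon$-neighbourhood of $D$. By monotonicity of the surface area of convex bodies, its boundary has volume at most $2b_k+O(\epsilon)$. The first Dirichlet eigenfunction of $D$, extended by zero, is supported where $\vec H=0$. Hence $\lambda_1(\alpha)\leq\ell_k$ for every $\alpha$. Letting $\epsilon\to0$, we obtain $\Lambda_k(\alpha)\leq G_k$.

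2. Projecting the sphere onto its equatorial ball shows that $2b_k<\omega_k$, so $G_k<\ell_k/k^2$. The test function $1-|x|^2$ gives $\ell_k\leq k(k+4)/2$, whence $G_k<1$ for $k\geq4$. Since $2b_2/\omega_2=1/2$ and $2b_3/\omega_3=4/(3\pi)<1/2$, the same bound on $\ell_k$ gives $G_2\leq3/4$ and $G_3\leq\frac76\,2^{-2/3}<1$.

Finally, $\ell_k=j_{k/2-1}^2$, where $j_\nu$ is the first positive zero of the Bessel function $J_\nu$. It is classical that $j_\nu=\nu+O(\nu^{1/3})$ as $\nu\to\infty$, see \cite[Chapter XV]{Wa44}. This proves the bound on $G_k$.
\end{proof}

\begin{rmk}
By \eqref{eq:large}, the optimal constant is known for every $\alpha>0$ up to a factor $1+O(k^{-2/3})$, uniformly in $\alpha$ and in the codimension. We do not claim that the upper bound is exact for $\alpha>1/4$.
\end{rmk}

\appendix

\section{Ambient spaces of nonnegative curvature}
Let $\mathcal N$ be a complete noncompact $d$-manifold of nonnegative sectional curvature. Fix $o\in\mathcal N$, and let
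\[
\theta:=\lim_{R\to\infty}\frac{\vol(B_R(o))}{b_dR^d}
\]
be its asymptotic volume ratio. As with the Sobolev inequalities of \cite{Br23}, our estimate persists with a factor $\theta$.

\begin{thm}\label{thm:curved}
Let $2\leq k<d$ and $0<\alpha\leq1/4$. Every immersion $\eta:\M\to\mathcal N$ of a closed connected $k$-manifold satisfies
\[
\lambda_1(\alpha)\geq\alpha k^2\left(\frac{\theta\,\omega_k}{\vol(\M)}\right)^{2/k}.
\]
\end{thm}

We use the Heintze--Karcher theorem \cite{HK78} in the following form. Consider a $k$-dimensional submanifold of codimension $m+1$ in a complete manifold of nonnegative sectional curvature. Let $\nu$ be a unit normal, and let $\kappa_1(\nu),\dots,\kappa_k(\nu)$ be the eigenvalues of $-\nu\cdot\II$. Then, up to the first focal time, the numbers $1+t\kappa_i$ are nonnegative and the Jacobian of $(t,\nu)\mapsto\exp(t\nu)$ is at most $t^m\prod_i(1+t\kappa_i)$.

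\begin{proof}
1. Let $f$ be the ground state of $L_{1/4}$, and set $\mu:=4\lambda_1(1/4)\geq0$ and $w:=\ln f^2$. By \eqref{eq:compare} and a rescaling of the ambient metric, it suffices to show that $\mu\leq1$ implies $\vol(\M)\geq\theta\omega_kk^k$. Define $B$ by \eqref{eq:PhiB}, and now put $q^2:=1+|\nabla w|^2$. The equation for $w$ in the proof of Proposition \ref{prop:div} gives
\begin{equation}\label{eq:trace2}
\tr B\leq\tfrac12\left(q^2-|\vec H|^2+2y\cdot\vec H\right).
\end{equation}

2. Consider the graph $\Gamma=(\eta,w)$ in the product $\mathcal N\times\R$. For a unit vector $\nu$ with vertical component $\nu_z$, let $\phi(\nu):=(\nu_z)_+^{k-1}$. Every point $P=(p,z)$ can be written as $\exp(t\nu)$, where $\nu$ is a unit normal of $\Gamma$ and $t=\dist(P,\Gamma)$ does not exceed the first focal time. The vertical velocity of a geodesic is constant and $\Gamma$ is compact, so
\[
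\nu_z=\frac{z}{\sqrt{\dist(o,p)^2+z^2}}+o(1)\qquad\text{uniformly as }P\to\infty .
\]
The function $\phi$ is continuous. By the definition of $\theta$, its integral over $\{P:\dist(P,\Gamma)\leq R\}$ is therefore
\[
\frac{R^{d+1}}{d+1}\left(\theta\int_{\mathbb S^d}\phi+o(1)\right)\qquad\text{as }R\to\infty .
\]
We bound this integral by the Heintze--Karcher theorem, divide by $R^{d+1}$, and let $R\to\infty$. A normal with some $\kappa_i<0$ has a finite focal time, so it does not contribute in the limit. Dominated convergence gives
\begin{equation}\label{eq:HK}
\theta\int_{\mathbb S^d}\phi\leq\int_{\{\nu:\ \kappa_1,\dots,\kappa_k\geq0\}}\phi\,\kappa_1\cdots\kappa_k ,
\end{equation}
where the last integral is taken in the unit normal bundle of $\Gamma$.

3. The upward unit normals of $\Gamma$ over $x\in\M$ are
\[
\nu=\rho^{-1}(-\nabla w-y,\,1),\qquad y\in N_x\M,\qquad\rho^2=q^2+|y|^2 .
\]
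In these coordinates the volume element of the normal sphere is $q\rho^{-m-1}dy$, and that of $\Gamma$ is $q\,d\vol$. The $\kappa_i$ are the eigenvalues of $B/\rho$ with respect to the metric of $\Gamma$, so their product is $q^{-2}\rho^{-k}\det B$. Also $\phi=\rho^{1-k}$. Using gnomonic coordinates on the left-hand side, we can write \eqref{eq:HK} as
\[
\theta\int_{\R^d}\frac{d\xi}{(1+|\xi|^2)^{k+m/2}}\leq\int_\M\int_{\{B\geq0\}}\frac{\det B}{(q^2+|y|^2)^{k+m/2}}\,dy\,d\vol .
\]
By \eqref{eq:mass}, the left-hand side equals $\theta c_{k,m}2^{-k}\omega_k$. By \eqref{eq:amgm}, \eqref{eq:trace2} and Lemma \ref{lem:identity}, the right-hand side is at most $(2k)^{-k}c_{k,m}\vol(\M)$. The claim follows.
\end{proof}

\section{Lifespan of the uniformly compressing flow}
The flow of \cite{SV19} in $\R^d$ is
\begin{equation}\label{eq:flow}
\partial_t\eta=\sigma\vec H+\nabla\sigma,\qquad L_1\sigma=c(t),\qquad\frac1{\vol(\M)}\int_\M\sigma=1,
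\end{equation}
where $c(t)$ is constant on $\M$. Theorem \ref{thm:first} bounds its rate of compression from below.

\begin{cor}
The volume radius of a smooth solution of \eqref{eq:flow} satisfies $\frac{d}{dt}r^2\leq-k/2$. Hence a solution which is smooth on $[0,T)$ has $T\leq2r(0)^2/k$.
\end{cor}

\begin{proof}
Multiply $L_1\sigma=c$ by $\sigma$ and integrate. The mean of $\sigma^2$ is at least one, so
\[
c\geq\lambda_1(1)\geq\lambda_1(1/4)\geq\frac{k^2}{4r^2}.
\]
By \eqref{eq:tension} we have $\frac d{dt}\ln\vol(\M)=-c$. Therefore $\frac d{dt}r^2=-\frac2k\,c\,r^2\leq-\frac k2$.
\end{proof}

\begin{rmk}
It is shown in \cite{SV19} that the mean of $\frac12|\eta|^2$ decreases at the constant rate $k$ along \eqref{eq:flow}, with the origin at the centre of mass. If initially the mean of $|\eta|^2$ exceeds $4r^2$, the corollary thus shows that the flow becomes singular before it can shrink to a point. Wirtinger's inequality rules out such initial data for loops, but for $k\geq2$ they include long thin tubes.
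\end{rmk}

\end{document}
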